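\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\pp}{\partial}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short construction of fractional standing waves]
{A short construction of concentrating standing waves for the fractional
nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D\'avila, del Pino and Wei that the equation
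$$
\ve^{2s}\Ds u+V(x)u-u^p=0,\quad u>0,\quad u\in H^{2s}(\R^N),
$$
has, for small $\ve$, a solution with one spike in each of $k$ regions where
$\nabla V$ has nonzero degree. The proof covers all $N\ge1$, all $0<s<1$ and all
subcritical $p$, and asks only $C^1$ regularity of $V$. It uses no extension
problem, no weighted norms and no estimates of derivatives with respect to the
positions of the spikes. Their theorems on min-max points and on clusters follow
from the same construction.
\end{abstract}

\maketitle

\section{Introduction and main results}

Standing waves $\psi=e^{iEt}u(x)$, $u>0$, of the fractional nonlinear
Schr\"odinger equation
$$
i\psi_t=\ve^{2s}\Ds\psi+(V(x)-E)\psi-|\psi|^{p-1}\psi
$$
are given by the solutions of
\begin{equation}\label{main}
\ve^{2s}\Ds u+V(x)u-u^p=0,\qquad u>0,\qquad u\in H^{2s}(\R^N).
\end{equation}
Throughout the paper $N\ge1$, $0<s<1$, $p>1$, $(N-2s)p<N+2s$, and
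$$
V\in C^1(\R^N)\cap L^\infty(\R^N),\qquad \inf_{\R^N}V>0.
$$
Let $w$ be the positive radial least energy solution of $\Ds w+w=w^p$. For
$\la>0$ the function $w_\la(x)=\la^{\frac1{p-1}}w(\la^{\frac1{2s}}x)$ solves
$\Ds w_\la+\la w_\la=w_\la^p$. By a {\em $k$-spike solution} we mean a family
of bounded continuous solutions of \eqref{main}, defined for all small $\ve>0$,
such that
\begin{equation}\label{spike}
u_\ve(x)=\sum_{i=1}^k w_{V(\xi_i^\ve)}\Big(\frac{x-\xi_i^\ve}\ve\Big)
+\phi_\ve\Big(\frac x\ve\Big),\qquad
\|\phi_\ve\|_{H^{2s}}+\|\phi_\ve\|_{L^\infty}\to0,
\end{equation}
and $|\xi_i^\ve-\xi_l^\ve|/\ve\to\infty$ for $i\ne l$. As in the proofs of
\cite{DPW}, the remainder is measured in the variable $x/\ve$; see
Remark~\ref{rate} for the variable $x$.

The three theorems below are due to D\'avila, del Pino and Wei \cite{DPW}, who
assume $V\in C^{1,\alpha}$. Our purpose is to prove them more simply. The main
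one is the following.

\begin{teo}\label{teo1}
Let $\La_1,\dots,\La_k\subset\R^N$ be disjoint bounded open sets with
$\deg(\nabla V,\La_i,0)\ne0$ for each $i$. Then \eqref{main} has a $k$-spike
solution with $\xi_i^\ve\in\La_i$ and $\nabla V(\xi_i^\ve)\to0$.
\end{teo}

Taking small balls for the $\La_i$ gives a special case.

\begin{corollary}\label{coro}
If $V\in C^2$ has distinct nondegenerate critical points
$\xi_1^0,\dots,\xi_k^0$, there is a $k$-spike solution with
$\xi_i^\ve\to\xi_i^0$.
\end{corollary}

For $s=1$ the corollary goes back to Floer and Weinstein \cite{FW} and Oh
\cite{Oh}, and the theorem to Y.Y.~Li \cite{Li}. Chen and Zheng \cite{CZ} proved
the corollary for $k=1$, $N\le3$, $s>\max\{\frac12,\frac N4\}$, $p\ge2$ and
$V\in C^3_b$.

\begin{remark}\label{stable}
As in \cite{Li,DPW}, the degree condition can be replaced by a stability
condition on
$$
\vp(\xi)=\sum_{i=1}^kV(\xi_i)^\theta,\qquad \theta=\frac{p+1}{p-1}-\frac N{2s}>0 .
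$$
Let $\La=\La_1\times\dots\times\La_k$, where the $\La_i$ are bounded, open and
at positive distance from one another (as the proof in \cite{DPW} also
requires). Suppose that $\vp+g$ has a critical point in $\La$ whenever
$\|g\|_{C^1(\bar\La)}$ is small enough. Then there is a $k$-spike solution with
$\xi^\ve\in\La$ and $\nabla\vp(\xi^\ve)\to0$.
\end{remark}

\begin{teo}\label{teo2}
Let $\La\subset\R^N$ be open and bounded, with smooth boundary. Assume one of
the following:
\begin{itemize}
\item[(i)] $\ell:=\inf_\La V<\inf_{\pp\La}V$;
\item[(ii)] $\ell:=\sup_\La V>\sup_{\pp\La}V$;
\item[(iii)] for some closed sets $B_0\subset B\subset\La$,
$$
\ell:=\inf\Big\{\sup_B V\circ\Phi\ :\ \Phi\in C(B,\bar\La),\
\Phi|_{B_0}=\Id\Big\}>\sup_{B_0}V,
$$
and the tangential gradient of $V$ has no zero on $\pp\La\cap\{V=\ell\}$.
\end{itemize}
Then there is a $1$-spike solution with $\xi^\ve\in\La$,
$\nabla V(\xi^\ve)\to0$ and $V(\xi^\ve)\to\ell$.
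\end{teo}

The case $s=1$ is due to del Pino and Felmer \cite{DF1,DF2}. The last theorem,
proved for $s=1$ by Kang and Wei \cite{KW}, allows the spikes to cluster.

\begin{teo}\label{teo3}
Let $\La\subset\R^N$ be open and bounded, with $\sup_\La V>\sup_{\pp\La}V$. For
every $k\ge1$ there is a $k$-spike solution with $\xi_i^\ve\in\La$ and
$V(\xi_i^\ve)\to\max_\La V$.
\end{teo}

The proof in \cite{DPW} is a Lyapunov--Schmidt reduction in weighted $L^\infty$
spaces. It builds a linear theory from the Caffarelli--Silvestre extension,
barriers and H\"older estimates. It then estimates the derivatives of the linear
solution operator and of the correction with respect to the positions of the
spikes, and expands the energy in $C^1$. Weighted norms are still used in the
recent work of Medina and Wu \cite{MW} on bounded domains. Deng, Feng, Guo and
Xie \cite{DFGX} combine them with the extension and with local Pohozaev
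identities to count the solutions in Corollary~\ref{coro}. Reductions in the
energy space $H^s$ have been used for related equations; see for instance
\cite{RY}.

We also make a reduction, based on the same nondegeneracy theorem of Frank,
Lenzmann and Silvestre \cite{FLS}. Two observations let us omit all the steps
just listed.

First, {\em the only weight needed is already in the test function}. The force
of the potential on a spike has size $\ve$, and it is found by testing the
equation with $\nabla w$. The Taylor remainder of $(w+\phi)_+^p$ is not
uniformly quadratic in $\phi$ when $p<2$. But $|\nabla w|\le Cw$, and $w$ times
this remainder is $O(\phi^2+|\phi|^{p+1})$ for every $p>1$. So it is enough to
know that $\|\phi\|_{H^{2s}}=o(\sqrt\ve)$, and this crude bound holds for all
$N$, $s$ and $p$. Theorem~\ref{teo1} follows from Sections 2--5, with no use of
the energy.

Second, {\em we fix the positions by a condition that does not involve the
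approximate solution}: they are critical points of the convolution of the
unknown with a fixed bump function. The projected problem is then smooth in the
positions. The gradient of the reduced energy, which the other results need, is
given in terms of the Lagrange multipliers by the exact formula \eqref{exact}.

The remaining ingredients are borrowed. Testing with $\nabla w$ and concluding by
a topological argument is the scheme of \cite{FW,Oh}. The setting
$H^{2s}\to L^2$ and the weak limit argument of Lemma~\ref{linear} appear for one
spike in \cite{CZ}. Compactly supported orthogonality conditions are familiar
from other concentration problems \cite{DKM,J}. For Theorem~\ref{teo3} we
maximize as in \cite{KW,DPW}, but a convexity inequality in the spirit of Bahri
and Li \cite{BL} replaces the asymptotic expansion of the interaction.

\section{Generalities}

We write $\HH=H^{2s}(\R^N)$, with norm $\|\cdot\|$, and $\|\cdot\|_r$ for the
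norm of $L^r(\R^N)$. Integrals are over $\R^N$. Apart from textbook analysis, we
use three facts from \cite{FLS}, numbered as in its arXiv version. They concern
only equations with constant potential.

\begin{itemize}
\item[(a)] (Proposition 3.1, and Lemma C.2 applied to $\pp_jw$.) The function
$w\in C^\infty\cap H^{2s+1}$ is strictly decreasing in $|x|$, and
\begin{equation}\label{decay}
C^{-1}\le(1+|x|)^{N+2s}\,w(x)\le C,\qquad |\nabla w|\le Cw .
\end{equation}
\item[(b)] (Theorem 3.) The kernel of $\Ds+1-pw^{p-1}$ in $\HH$ is spanned by
$\pp_1w,\dots,\pp_Nw$.
\item[(c)] (Lemma C.1.) For $m>0$, the operator $(\Ds+m)^{-1}$ is convolution
with a positive function $G_m$, and $G_m\in L^r$ if $1\le r<\infty$ and
$1-\frac1r<\frac{2s}N$.
\end{itemize}
By scaling, (a) and (b) hold for $w_\la$ and $L_\la=\Ds+\la-pw_\la^{p-1}$, with
$C$ uniform for $\inf V\le\la\le\sup V$.

Put $V_\ve(x)=V(\ve x)$ and
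$$
A=\Ds+V_\ve,\qquad F(v)=Av-v_+^p,\qquad \beta=\min\{p,2\}>1 .
$$
The operator $A$ is self-adjoint in $L^2$ with domain $\HH$, and $A\ge\inf V$.
Since $V$ is bounded, $A:\HH\to L^2$ and its inverse are bounded uniformly in
$\ve$. We have $\HH\subset L^r$ for $2\le r\le2p$, because
$p<\frac{N+2s}{N-2s}<\frac N{N-4s}$ when $N>4s$. By H\"older's inequality,
$F:\HH\to L^2$ is therefore $C^1$, with $F'(v)=A-pv_+^{p-1}$, and
\begin{equation}\label{holder}
\|F'(u)-F'(v)\|_{\HH\to L^2}\le C\|u_+^{p-1}-v_+^{p-1}\|_{\frac{2p}{p-1}}
\le C\|u-v\|^{\beta-1}
\end{equation}
on bounded subsets of $\HH$. The next standard lemma shows that
$u(x)=v(x/\ve)$ solves \eqref{main} whenever $v$ is a nontrivial zero of $F$.

\begin{lemma}\label{positive}
If $v\in\HH\setminus\{0\}$ and $F(v)=0$, then $v$ is positive, bounded and
uniformly continuous. The modulus of continuity is uniform in $\ve$ and in $v$
as long as $\|v\|$ is bounded.
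\end{lemma}

\begin{proof}
Let $v_-=\max\{-v,0\}$. Testing the equation with $v_-$ gives
$$
\int V_\ve v_-^2=\int v_-\Ds v
=c_{N,s}\iint\frac{(v(x)-v(y))(v_-(x)-v_-(y))}{|x-y|^{N+2s}}\,dx\,dy\le0,
$$
so $v\ge0$. For every $m>0$ we have $v=G_m*(v^p+(m-V_\ve)v)$. The choice
$m=\inf V$ gives $v\le G_m*v^p$. Fix $\gamma$ with
$\frac{p-1}{p+1}<\gamma<\min\{1,\frac{2s}N\}$. If $v\in L^t$ with $t\ge p+1$,
then (c) and Young's inequality give $v\in L^{\bar t}$, where
$1/\bar t=\max\{p/t-\gamma,0\}$. Since
$p/t-\gamma\le1/t-(\gamma-\frac{p-1}{p+1})$, a fixed number of steps leads from
$t=p+1$ to a bound for $\|v\|_\infty$. Now the choice $m=\sup V$ exhibits $v$ as
the convolution of the positive function $G_m\in L^1$ with a bounded,
nonnegative, nonzero function. The remaining claims follow.
\end{proof}

\section{The ansatz and the projected problem}

Fix $k$ and an open ball $\Omega\subset\R^N$ containing the closures of the sets
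in which spikes are to be placed. For $q=(q_1,\dots,q_k)\in\R^{kN}$ set
$$
\xi_i=\ve q_i,\qquad \la_i=V(\xi_i),\qquad w_i=w_{\la_i}(\cdot-q_i),\qquad
W=W_q=\sum_{i=1}^kw_i,
$$
$$
d=\min_{i\ne l}|q_i-q_l|,\qquad \delta=d^{-N-2s},\qquad
\tau=(\ve^{1+s}+\delta^\beta)^{1/2}.
$$
If $k=1$, then $d=\infty$ and $\delta=0$. We take $0<\ve<\ve_0\le1$ and $q$ in
the open set
$$
\Gamma=\{q\ :\ \xi_1,\dots,\xi_k\in\Omega,\ d>R\},\qquad R\ge2 .
$$
We will increase $R$ and decrease $\ve_0$ finitely many times. Constants are
independent of $\ve$, $q$ and $R$, and the symbols $O$, $o$ are uniform in
$q\in\Gamma$. Note that $\delta\le\tau$, and that $W$ is bounded in
$\HH\cap L^1\cap L^\infty$.

Fix a radial, radially nonincreasing function $\zeta\in C_c^\infty(B_1(0))$,
$\zeta\not\equiv0$. By symmetry and (a),
\begin{equation}\label{kappa}
\int\nabla\zeta\otimes\nabla w_\la=\kappa(\la)\,\Id,\qquad
\kappa(\la):=\frac1N\int\nabla\zeta\cdot\nabla w_\la>0,
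\end{equation}
and $\kappa$ is continuous. Let $Z_i=\nabla\zeta(\cdot-q_i)$. The projected
problem is to find $v\in\HH$ near $W$ and $c=(c_1,\dots,c_k)\in\R^{kN}$ with
\begin{equation}\label{proj}
F(v)=\sum_{i=1}^kc_i\cdot Z_i,\qquad \int vZ_i=0\quad(i=1,\dots,k).
\end{equation}
We write it as $\FF_q(v,c)=0$, where
$\FF_q:\HH\times\R^{kN}\to L^2\times\R^{kN}$ is the map
$$
\FF_q(v,c)=\Big(F(v)-\sum_ic_i\cdot Z_i,\ \int vZ_1,\dots,\int vZ_k\Big).
$$
This map is jointly $C^1$ in $(q,v,c)$, since $q$ enters only through
translates of $\zeta$.

\begin{lemma}\label{error}
For $q\in\Gamma$ we have
\begin{gather}
w_iw_l\le C\delta W,\qquad
w_l\le C\delta\ \text{ on }\operatorname{supp}Z_i\qquad(i\ne l),\label{overlap}\\
\|(V_\ve-\la_i)w_i\|_2^2\le C\ve^{1+s},\label{pot}\\
\|\FF_q(W,0)\|\le C\tau.\label{res}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{decay}, $w_l\le C\delta$ outside $B_{d/2}(q_l)$. These balls are
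disjoint, which gives \eqref{overlap}. Since $V$ is bounded and $C^1$,
\begin{equation}\label{lip}
|V(\xi_i+y)-V(\xi_i)|\le C\min\{1,|y|\}\qquad\text{for all }y\in\R^N .
\end{equation}
As $\min\{1,t\}^2\le t^{1+s}$, the left side of \eqref{pot} is at most
$C\ve^{1+s}\int|x|^{1+s}w^2$. This integral is finite because $1+s<N+4s$.

For \eqref{res}, note first that $\int w_iZ_i=0$ by symmetry, so
$\int WZ_i=O(\delta)$. Next,
$$
F(W)=\sum_i(V_\ve-\la_i)w_i-\Big(W^p-\sum_iw_i^p\Big).
$$
If $k\ge2$ and $a\ge b$ are the two largest of the numbers $w_i(x)$, then at $x$
$$
0\le W^p-\sum_iw_i^p\le(a+kb)^p-a^p\le Ca^{p-1}b\le C(ab)^{\beta/2}
\le C(\delta W)^{\beta/2}.
$$
The last function has $L^2$ norm $O(\delta^{\beta/2})$, and \eqref{res} follows.
\end{proof}

\section{Linear theory}

The derivative of $\FF_q$ at $(W,0)$ is
$$
\LL(\phi,c)=\Big(A\phi-pW^{p-1}\phi-\sum_ic_i\cdot Z_i,\
\int\phi Z_1,\dots,\int\phi Z_k\Big).
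$$

\begin{lemma}\label{linear}
If $R$ is large and $\ve_0$ is small, then $\LL$ is invertible and
$\|\LL^{-1}\|\le C$ for all $q\in\Gamma$.
\end{lemma}

\begin{proof}
Since $W$ vanishes at infinity, multiplication by $W^{p-1}$ is compact from
$\HH$ to $L^2$. Thus $\LL$ is a compact perturbation of the isomorphism
$(\phi,c)\mapsto(A\phi,c)$, and it suffices to prove
$\|\phi\|+|c|\le C\|\LL(\phi,c)\|$. If this fails, there is a sequence, whose
index we omit, along which
$$
\ve\to0,\qquad \delta\to0,\qquad \|\phi\|+|c|=1,\qquad \LL(\phi,c)\to0 .
$$
Fix $i$. Along a subsequence $\la_i\to\la>0$, $c_i\to a$, and
$\phi(\cdot+q_i)\to\psi$ weakly in $\HH$ and strongly in $L^2_{\rm loc}$. After
translation by $q_i$ we have, locally uniformly, $V_\ve\to\la$, $W\to w_\la$ and
$Z_l\to0$ for $l\ne i$. Hence
$$
L_\la\psi=a\cdot\nabla\zeta,\qquad \int\psi\nabla\zeta=0 .
$$
Testing the first equation with $\nabla w_\la$ gives $\kappa(\la)a=0$, so $a=0$.
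By (b), $\psi=b\cdot\nabla w_\la$ for some $b\in\R^N$. The second equation then
gives $\kappa(\la)b=0$, so $\psi=0$. By the decay of $w$, it follows that
$w_i^{p-1}\phi\to0$ in $L^2$.

Doing this for each $i$, we get $c\to0$ and $W^{p-1}\phi\to0$ in $L^2$. Then
$A\phi\to0$ in $L^2$, so $\|\phi\|+|c|\to0$, a contradiction.
\end{proof}

\section{Solving the projected problem}

\begin{prop}\label{solve}
If $R$ is large and $\ve_0$ is small, there is a $C^1$ map
$q\mapsto(v_q,c(q))$ on $\Gamma$ which solves \eqref{proj} and satisfies
\begin{equation}\label{small}
\|v_q-W_q\|+|c(q)|\le C\|\FF_q(W_q,0)\|\le C\tau .
\end{equation}
\end{prop}

\begin{proof}
Let $y_q=(W_q,0)$ and $T(y)=y-\LL^{-1}\FF_q(y)$. By \eqref{holder} and
Lemma~\ref{linear}, there is $r>0$, independent of $\ve$ and $q$, such that
$\|T'\|\le\frac12$ on the closed ball of radius $r$ about $y_q$. By \eqref{res},
$\|T(y_q)-y_q\|\le C\|\FF_q(y_q)\|\le r/4$ for large $R$ and small $\ve_0$. So
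$T$ is a contraction of this ball. Its fixed point is the only zero of $\FF_q$
in the ball, and lies within $2\|T(y_q)-y_q\|\le r/2$ of $y_q$. This proves
\eqref{small}.

At this zero $\FF_q'=\LL(\Id-T')$ is invertible, so the implicit function
theorem continues it to a $C^1$ branch of zeros for nearby $q$. Since
$q\mapsto W_q\in\HH$ is continuous, the branch stays in the corresponding balls.
By uniqueness it coincides with $(v_q,c(q))$.
\end{proof}

\begin{corollary}\label{criterion}
Suppose that for all small $\ve$ there is $q^\ve\in\Gamma$ with $c(q^\ve)=0$,
and that $\delta\to0$ along these points. Then $u_\ve=v_{q^\ve}(\cdot/\ve)$ is a
$k$-spike solution with $\xi^\ve=\ve q^\ve$.
\end{corollary}

\begin{proof}
By \eqref{small}, $\phi_\ve=v_{q^\ve}-W_{q^\ve}\to0$ in $\HH$. In particular
$v_{q^\ve}\ne0$, and Lemma~\ref{positive} applies. The functions $\phi_\ve$ are
uniformly equicontinuous and tend to zero in $L^2$, hence also uniformly.
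\end{proof}

\subsection{An estimate of the multipliers}
The next lemma is the main step of the proof.

\begin{lemma}\label{force}
As $\ve\to0$, uniformly for $q\in\Gamma$,
$$
\kappa(\la_i)\,c_i(q)=-\frac\ve2\,\|w_{\la_i}\|_2^2\,\nabla V(\xi_i)
+o(\ve)+O(\delta).
$$
\end{lemma}

\begin{proof}
Write $v_q=w_i+h+\phi$, where $h=\sum_{l\ne i}w_l$. By \eqref{overlap} and
\eqref{small},
\begin{equation}\label{negl}
\int w_ih\le C\delta,\qquad \int(\phi^2+|\phi|^{p+1})\le C\tau^2,\qquad
\tau^2\le\ve^{1+s}+\delta .
\end{equation}
Let $Q(a,t)=(a+t)_+^p-a^p-pa^{p-1}t$. We test \eqref{proj} with $\nabla w_i$.
Since $\Ds\nabla w_i=(pw_i^{p-1}-\la_i)\nabla w_i$ and
$\int w_i^p\nabla w_i=0$, we obtain
\begin{equation}\label{test}
\sum_l\int(c_l\cdot Z_l)\nabla w_i
=\int(V_\ve-\la_i)(w_i+h+\phi)\nabla w_i-\int Q(w_i,h+\phi)\nabla w_i .
\end{equation}
In each error term we use $|\nabla w_i|\le Cw_i$. By \eqref{kappa} and
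\eqref{overlap}, the left side is $\kappa(\la_i)c_i+O(\delta)$.

Consider the last integral. The function $Q$ is nonnegative and convex in $t$.
We have $Q(1,t)\le C(t^2+|t|^{p+1})$, by Taylor's formula for $|t|\le\frac12$
and trivially otherwise. By homogeneity,
$$
a\,Q(a,t)\le C(a^{p-1}t^2+|t|^{p+1})\qquad\text{for all }a>0,\ t\in\R .
$$
Also $Q(w_i,2h)\le Ch$, because $w_i$ and $h$ are bounded. Therefore
$$
0\le w_i\,Q(w_i,h+\phi)\le\tfrac12w_i\,Q(w_i,2h)+\tfrac12w_i\,Q(w_i,2\phi)
\le C(w_ih+\phi^2+|\phi|^{p+1}).
$$
By \eqref{negl}, the last integral in \eqref{test} is $O(\ve^{1+s}+\delta)$.

In the other integral on the right, $h$ contributes $O(\delta)$. By \eqref{pot}
and the Cauchy--Schwarz inequality, $\phi$ contributes $O(\tau^2)$. What
remains, divided by $\ve$, is
\begin{align*}
\int\frac{V(\xi_i+\ve x)-V(\xi_i)}\ve\,w_{\la_i}\nabla w_{\la_i}\,dx
&=\int(\nabla V(\xi_i)\cdot x)\,\nabla\Big(\frac{w_{\la_i}^2}2\Big)dx+o(1)\\
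&=-\frac12\|w_{\la_i}\|_2^2\,\nabla V(\xi_i)+o(1).
\end{align*}
Indeed, the difference quotient converges uniformly for $\xi_i\in\Omega$ and
bounded $x$, and by \eqref{lip} the integrands are dominated by
$C|x|w^2\in L^1$.
\end{proof}

\section{The variational reduction}

This section is not needed for Theorem~\ref{teo1}. Define
$$
J(v)=\frac12\int vAv-\frac1{p+1}\int v_+^{p+1},\qquad I(q)=J(v_q).
$$
Then $J'(v)\psi=\int F(v)\psi$, and $I\in C^1(\Gamma)$. Set
$c_*=(\frac12-\frac1{p+1})\int w^{p+1}$.

\begin{lemma}\label{gradient}
We have
\begin{equation}\label{exact}
\nabla_{q_i}I(q)=M_i\,c_i(q),\qquad
M_i:=\int v_q\,D^2\zeta(\cdot-q_i)=-\kappa(\la_i)\Id+O(\tau).
\end{equation}
In particular, for large $R$ and small $\ve_0$, $\nabla I(q)=0$ implies
$c(q)=0$.
\end{lemma}

\begin{proof}
Let $\pp$ be the derivative with respect to a coordinate of $q_i$. By
\eqref{proj}, and by differentiating $\int v_qZ_l=0$,
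$$
\pp I=\sum_lc_l\cdot\int Z_l\,\pp v_q=-\sum_lc_l\cdot\int v_q\,\pp Z_l
=-c_i\cdot\int v_q\,\pp Z_i .
$$
This is the identity. The estimate of $M_i$ follows from \eqref{small},
\eqref{overlap} and an integration by parts in \eqref{kappa}.
\end{proof}

\begin{lemma}\label{energy}
If $R$ is large, then for $q\in\Gamma$
$$
-C\delta-C\sqrt\ve\ \le\ I(q)-c_*\vp(\xi)\ \le\ -C^{-1}\delta+C\sqrt\ve .
$$
\end{lemma}

\begin{proof}
On the segment from $W$ to $v_q$ we have $\|F\|_2\le C\tau$, so
$I(q)=J(W)+O(\tau^2)$. Put
$$
\sigma=\sum_i\int w_i^p(W-w_i),\qquad D=\sum_i\int w_i(W^p-w_i^p).
$$
From $Aw_i=w_i^p+(V_\ve-\la_i)w_i$, \eqref{pot} and
$\int w_i^{p+1}=\la_i^\theta\int w^{p+1}$ we get
$$
J(W)=c_*\vp(\xi)+\frac\sigma2-\frac D{p+1}+O(\sqrt\ve).
$$
Since $pw_i^{p-1}(W-w_i)\le W^p-w_i^p\le C(W-w_i)$, we have
$p\sigma\le D\le C\delta$. Hence
$$
-C\delta\le\frac\sigma2-\frac D{p+1}\le-\frac{p-1}{2(p+1)}\,\sigma .
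$$
If $|q_i-q_l|=d$, then \eqref{decay} gives
$\sigma\ge\int_{B_1(q_i)}w_i^pw_l\ge C^{-1}\delta$. As $\beta>1$, the term
$\delta^\beta$ in $\tau^2$ is absorbed when $R$ is large.
\end{proof}

\begin{corollary}\label{C1}
The functions $\tilde I(\xi)=I(\xi/\ve)$ converge to $c_*\vp$ in $C^1_{\rm loc}$
on the set of $k$-tuples of distinct points of $\Omega$.
\end{corollary}

\begin{proof}
On a compact subset, $\delta=O(\ve^{N+2s})=o(\ve)$. So $\tilde I\to c_*\vp$
uniformly there, by Lemma~\ref{energy}. By Lemmas~\ref{gradient} and
\ref{force},
$\nabla_{\xi_i}\tilde I\to\frac12\|w_{V(\xi_i)}\|_2^2\nabla V(\xi_i)$ uniformly
there as well. A locally uniform limit of the gradients is the gradient of the
limit.
\end{proof}

\section{The proofs of Theorems 1--3}

In each case we find points to which Corollary~\ref{criterion} applies.

\begin{proof}[\bf Proof of Theorem \ref{teo1}]
Since the degree is defined, the zeros of $\nabla V$ in $\La_i$ form a compact
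set. Choose an open neighborhood $U_i$ of this set with $\bar U_i\subset\La_i$,
and let $U=U_1\times\dots\times U_k$. The map
$$
g(\xi)=(\nabla V(\xi_1),\dots,\nabla V(\xi_k))
$$
has no zero on $\pp U$, and $\deg(g,U,0)=\prod_i\deg(\nabla V,\La_i,0)\ne0$. For
$\xi\in\bar U$ and small $\ve$ we have $\xi/\ve\in\Gamma$ and
$\delta=O(\ve^{N+2s})=o(\ve)$. By Lemma~\ref{force}, the continuous maps
$$
g_\ve(\xi)=\Big(-\frac{2\kappa(\la_i)}{\ve\|w_{\la_i}\|_2^2}\;
c_i(\xi/\ve)\Big)_{i=1}^k
$$
converge to $g$ uniformly on $\bar U$. For small $\ve$ they have the same degree
as $g$, and hence a zero $\xi^\ve\in U$. Thus $c(\xi^\ve/\ve)=0$, and
$g(\xi^\ve)\to0$ by uniform convergence.
\end{proof}

Remark~\ref{stable} follows from Corollary~\ref{C1} and Lemma~\ref{gradient}, by
applying its hypothesis to the perturbation $\tilde I/c_*-\vp$.

\begin{proof}[\bf Proof of Theorem \ref{teo2}]
Here $k=1$. By Corollary~\ref{C1}, $f=(\tilde I/c_*)^{1/\theta}$ tends to $V$ in
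$C^1$ near $\bar\La$. Define $\ell_\ve$ as $\ell$ was defined, with $f$ in place
of $V$; then $\ell_\ve\to\ell$. By Lemma~\ref{gradient}, it suffices to find a
critical point of $f$ in $\La$ at the level $\ell_\ve$. In cases (i) and (ii)
the extremum of $f$ over $\bar\La$ is attained in $\La$ for small $\ve$, and we
are done.

In case (iii) we use the usual deformation. Let
$S=\{x\in\bar\La:f(x)=\ell_\ve\}$. For small $\ve$ the set $S$ misses $B_0$ and,
by compactness, the tangential gradient of $f$ has no zero on $S\cap\pp\La$.
Suppose that $\nabla f\ne0$ on $S\cap\La$. A partition of unity then gives a
smooth vector field $X$, tangent to $\pp\La$ and zero on $B_0$, with
$X\cdot\nabla f\le0$ on $\bar\La$ and $X\cdot\nabla f<0$ on $S$. Its time-one
flow $\eta:\bar\La\to\bar\La$ fixes $B_0$ and satisfies $f\circ\eta<\ell_\ve$ on
$\{f\le\ell_\ve\}$. By compactness, there is $a>0$ with
$f\circ\eta\le\ell_\ve-a$ on $\{f\le\ell_\ve+a\}$. Composing $\eta$ with an
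almost optimal map $\Phi$ contradicts the definition of $\ell_\ve$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teo3}]
Let $M=\max_{\bar\La}V=V(x_0)$, with $x_0\in\La$. For small $\ve$ the compact
set
$$
K=\{\xi\in\bar\La^k\ :\ \delta\le\ve^{1/3}\}
$$
is contained in $\ve\Gamma$. It contains the configuration
$\xi_i=x_0+i\sqrt\ve\,e_1$, $i=1,\dots,k$, for which $\delta\le\sqrt\ve$ and
$\vp\ge kM^\theta-C\sqrt\ve$. The lower bound in Lemma~\ref{energy} gives
$\max_K\tilde I\ge c_*kM^\theta-C\sqrt\ve$. At a maximum point $\xi^\ve$, the
upper bound then gives
$$
c_*\sum_{i=1}^k\big(M^\theta-V(\xi_i^\ve)^\theta\big)+C^{-1}\delta\le C\sqrt\ve .
$$
All terms on the left are nonnegative. Hence $V(\xi_i^\ve)\to M$ and
$\delta=O(\sqrt\ve)$. For small $\ve$ this means that $\xi_i^\ve\notin\pp\La$
and $\delta<\ve^{1/3}$, so $\xi^\ve$ is interior to $K$. By
Lemma~\ref{gradient}, $c(\xi^\ve/\ve)=0$.
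\end{proof}

\begin{remark}\label{rate}
We end with the size of the remainder in Theorems~\ref{teo1} and \ref{teo2},
where $\delta=O(\ve^{N+2s})$. The proof of \eqref{pot} also works with the
exponent $\min\{4s,2\}$ in place of $1+s$. So \eqref{small} gives
$\|\phi_\ve\|=O(\ve^{\min\{2s,1\}})$, which is the rate obtained in \cite{DPW}
in a weighted norm. If $s>\frac12$, dominated convergence and
$\nabla V(\xi_i^\ve)\to0$ improve this to $o(\ve)$. Since
$\|\phi_\ve(\cdot/\ve)\|\le\ve^{\frac N2-2s}\|\phi_\ve\|$, the remainder in
\eqref{spike} also tends to zero in $H^{2s}$ as a function of $x$, unless $N=1$
and $s>\frac34$.

In that range such convergence can fail, so the general statement has to be read
in the variable $x/\ve$. Take $k=1$, $\alpha=2s-\frac32$, $V=1+|x|^{1+\alpha}$
near $0$, and a spike at $\xi=\ve q\to0$. Suppose that
$\phi_\ve(\cdot/\ve)\to0$ in $H^{2s}(\R)\subset C^{1,\alpha}(\R)$. Then
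$\|\Ds\phi_\ve\|_2=o(\ve^{1+\alpha})$, and
$\phi_\ve(q+y)=P_\ve(y)+o(\ve^{1+\alpha})$ on compact sets, with $P_\ve$ affine.
The equation becomes, in $L^2_{\rm loc}$,
$$
(pw^{p-1}-1+o(1))P_\ve
=\ve^{1+\alpha}\big(|q+y|^{1+\alpha}-|q|^{1+\alpha}\big)w_{V(\xi)}
+o(\ve^{1+\alpha}).
$$
Divide by $\ve^{1+\alpha}(1+|q|)^\alpha$ and pass to a subsequence. In the limit
$(pw^{p-1}-1)P=gw$, with $P$ affine, $g\not\equiv0$ and
$|g|\le C(1+|y|)^{1+\alpha}$. Letting $y\to\infty$ forces $P=0$, a
contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} A. Bahri and Y.Y. Li, {\em On a min-max procedure for the existence
of a positive solution for certain scalar field equations in $\R^N$}, Rev. Mat.
Iberoamericana 6 (1990), 1--15.

\bibitem{CZ} G. Chen and Y. Zheng, {\em Concentration phenomenon for fractional
nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. 13 (2014),
2359--2376; arXiv:1305.4426.

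\bibitem{DPW} J. D\'avila, M. del Pino and J. Wei, {\em Concentrating standing
waves for the fractional nonlinear Schr\"odinger equation}, J. Differential
Equations 256 (2014), 858--892; arXiv:1307.2301.

\bibitem{DF1} M. del Pino and P. Felmer, {\em Local mountain passes for
semilinear elliptic problems in unbounded domains}, Calc. Var. Partial
Differential Equations 4 (1996), 121--137.

\bibitem{DF2} M. del Pino and P. Felmer, {\em Semi-classical states for
nonlinear Schr\"odinger equations}, J. Funct. Anal. 149 (1997), 245--265.

\bibitem{DKM} M. del Pino, M. Kowalczyk and M. Musso, {\em Singular limits in
Liouville-type equations}, Calc. Var. Partial Differential Equations 24 (2005),
47--81.

\bibitem{DFGX} Y. Deng, B. Feng, Q. Guo and H. Xie, {\em Morse index,
Leray--Schauder degree and local uniqueness for multi-peak concentrating
solutions of a fractional Schr\"odinger equation}, arXiv:2608.04380.

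\bibitem{FW} A. Floer and A. Weinstein, {\em Nonspreading wave packets for the
cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. 69
(1986), 397--408.

\bibitem{FLS} R.L. Frank, E. Lenzmann and L. Silvestre, {\em Uniqueness of
radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69
(2016), 1671--1726; arXiv:1302.2652.

\bibitem{J} J. Jendrej, {\em Construction of type II blow-up solutions for the
energy-critical wave equation in dimension 5}, J. Funct. Anal. 272 (2017),
866--917.

\bibitem{KW} X. Kang and J. Wei, {\em On interacting bumps of semi-classical
states of nonlinear Schr\"odinger equations}, Adv. Differential Equations 5
(2000), 899--928.

\bibitem{Li} Y.Y. Li, {\em On a singularly perturbed elliptic equation}, Adv.
Differential Equations 2 (1997), 955--980.

\bibitem{MW} M. Medina and J. Wu, {\em Multi-peak solutions for the fractional
Schr\"odinger equation with Dirichlet datum}, arXiv:2507.00806.

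\bibitem{Oh} Y.-G. Oh, {\em On positive multi-lump bound states of nonlinear
Schr\"odinger equations under multiple well potential}, Comm. Math. Phys. 131
(1990), 223--253.

\bibitem{RY} V.D. R\u adulescu and Z. Yang, {\em A singularly perturbed
fractional Kirchhoff problem}, arXiv:2203.07464.

\end{thebibliography}

\end{document}
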